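\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\f}{\varphi}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Conjugacy classes in full groups]{Conjugacy classes, commutators, and involutions in full groups of Cantor minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B05, Secondary 20E45, 20F12}
\keywords{Cantor set, full group, conjugacy class, cost, commutator, involution}

\begin{abstract}
Let $[\f]$ be the full group of a Cantor minimal system. We show that a product of conjugacy classes of $[\f]$ contains every aperiodic element as soon as the costs of the classes add up to more than one for each invariant measure. This threshold is optimal. It follows that $[\f]$ is the square of a conjugacy class and that each of its elements is a single commutator. We also write every element of $[\f]$ as a product of three involutions. These results strengthen the simplicity and factorization theorems of \cite{BM}. They hold for the full group of every minimal Cantor action of a countable amenable group.
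\end{abstract}

\maketitle

\section{Introduction}

The algebraic structure of full groups in ergodic theory is well understood. By the work of Dye, the full group of an ergodic measure-preserving action determines its orbits \cite{Dye}. Fathi proved that the automorphism group of a Lebesgue space is simple \cite{Fathi}, and Eigen carried the argument over to full groups of ergodic automorphisms \cite{Eigen}. Ryzhikov found a factorization into three involutions \cite{Ryzhikov}, and two involutions do not suffice \cite{Miller}.

Less is known about the full group $[\f]$ of a minimal homeomorphism of a Cantor set, which is a complete invariant of orbit equivalence by a theorem of Giordano, Putnam, and Skau \cite{GPS}. Bezuglyi and Medynets proved that its commutator subgroup $D([\f])$ is simple and is again a complete invariant \cite{BM}. They wrote each element that is minimal on its clopen support as a product of five commutators, and $\f$ itself as a product of three involutions. They left open whether $[\f]=D([\f])$. Later, Ibarluc\'ia and Melleray showed that the closure of $[\f]$ is topologically simple \cite{IM}. Liao extended the simplicity of the commutator subgroup to minimal groupoids with comparison, and recorded the same open question \cite{Liao}.

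Our aim is to describe how the conjugacy classes $C(g)$ of $[\f]$ multiply. For an invariant probability measure $\mu$, the {\it cost} of $g$ is
$$c_\mu(g)=\int_X\Big(1-\frac1{\#Orb_g(x)}\Big)\,d\mu(x),\qquad\text{where } \frac1\infty=0 .$$
The main result (Theorem \ref{Main}) states that, for every aperiodic $f\in[\f]$,
$$\sum_{i=1}^n c_\mu(g_i)>1\ \text{ for all }\mu\quad\Longrightarrow\quad f\in C(g_1)\cdots C(g_n),$$
while the corresponding non-strict inequality is necessary. Hence the product of any two aperiodic classes contains all non-trivial elements, and every element of $[\f]$ is a commutator $[a,b]$ with $a$ conjugate to $\f$. We also determine, up to a factor of about two, the least $n$ with $C(g)^n=[\f]$. This is a quantitative form of simplicity (Corollary \ref{Consequences}).

In Section \ref{Section_Involutions}, we extend the three involutions theorem from $\f$ to all elements of $[\f]$ (Theorem \ref{Three}). As in \cite{Ryzhikov} and \cite{BM}, involutions are distributed over the levels of a tower. The new difficulty is that the periodic points need not form a clopen set.

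The proofs use only minimality and the comparison of clopen sets by invariant measures. Thus they apply to the closure of $[\f]$ and, by a theorem of Glasner and Liu \cite{GL}, to all minimal Cantor actions of countable amenable groups. Comparison is in fact equivalent to the conclusion of the main theorem (Proposition \ref{Converse}). We do not know whether it is needed for simplicity alone, and we make no claims about topological full groups.

The model for Theorem \ref{Main} is a theorem of Edmonds, Kulkarni, and Stong on factorizations of a long cycle in a finite symmetric group \cite{EKS}. It yields an approximate factorization. To make the factorization exact, we combine three further ideas from the literature: Fathi's infinite products \cite{Fathi}, Alpern's towers of prescribed heights \cite{Alpern}, and the use of surfaces to solve equations in groups, as in Culler's paper \cite{Culler}.

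\section{Preliminaries}

Throughout, $X$ is a Cantor set, $[g,h]=ghg^{-1}h^{-1}$, and an {\it involution} is any $s$ with $s^2=1$. A homeomorphism is {\it aperiodic} if all its orbits are infinite. For a countable group $G$ acting on $X$, the full group $[G]$ consists of the homeomorphisms that preserve each $G$-orbit. We write $[\f]$ when $G$ is generated by $\f$.

\begin{definition}
Let $\G$ be a group of homeomorphisms of $X$. A homeomorphism between two clopen sets is a {\it $\G$-map} if its graph is covered by the graphs of countably many elements of $\G$. The two sets are then called {\it equivalent}. The group $\G$ is {\it full} if it contains all $\G$-maps $X\to X$.

Let $\M$ be a non-empty weak$^*$ compact set of $\G$-invariant Borel probability measures. The pair $(\G,\M)$ has {\it comparison} if, for any clopen sets $A,B$ with $\mu(A)<\mu(B)$ for all $\mu\in\M$, some element of $\G$ maps $A$ into $B$. The pair is {\it admissible} if it has comparison and $\G$ is full and acts minimally.
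\end{definition}

\begin{remark}
The following pairs are admissible.

(1) The group $[\f]$ of a Cantor minimal system, with the set $\M(\f)$ of all invariant probability measures. Comparison is due to Glasner and Weiss \cite{GW}.

(2) The group of all homeomorphisms preserving each measure from $\M(\f)$, with the same set of measures. This group is the closure of $[\f]$.

(3) The group $[G]$ of a minimal action of a countable amenable group, with all invariant probability measures. Indeed, \cite[Theorem A]{GL} states that if $\mu(A)<\mu(B)$ for all such $\mu$, then $A$ has a clopen partition whose pieces have disjoint $G$-translates inside $B$. Applied to $A\setminus B$ and $B\setminus A$, this gives an involution which maps $A$ into $B$.
\end{remark}

Unless stated otherwise, $(\G,\M)$ is admissible and $C(g)$ is the conjugacy class of $g$ in $\G$. Let $\G_U$ be the group of elements equal to the identity outside $U$. If $U\neq\emptyset$ is clopen, then $\G_U$ acting on $U$, with the normalized restrictions of the measures, is again admissible. By fullness, an infinite product $\prod h_j$ with $h_j\in\G_{U_j}$ belongs to $\G$ whenever the clopen sets $U_j$ are disjoint and their diameters tend to zero.

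Let $K$ be the group of functions $\mu\mapsto\int F\,d\mu$ on $\M$, where $F\in C(X,\Z)$. The {\it size} $|U|\in K$ of a clopen set $U$ is the function $\mu\mapsto\mu(U)$. We write $a<b$ if this inequality holds at every $\mu$, and $a\le b$ if $a<b$ or $a=b$. By minimality, the measures are non-atomic and have full support. Hence $V\subseteq U$ implies $|V|\le|U|$. Since $\M$ is compact, every $a>0$ is bounded away from zero, and every point has clopen neighborhoods of arbitrarily small size.

The next two lemmas are standard for $[\f]$. Statement (3) and its proof come from \cite{GW}.

\begin{lemma}\label{Sizes}
(1) Given $a\in K$, $r\geq1$, and $\e>0$, there is $b\in K$ with $0\le a-rb<\e$. If $a\geq0$, one can take $b\geq0$.

(2) If $0\le a\le|U|$, then $a$ is the size of a clopen subset of $U$.

(3) Clopen sets of the same size are equivalent.
\end{lemma}

{\it Proof.} Call $a$ {\it effective} if it is a sum of sizes. Take a non-empty clopen set $W$ with $r|W|<\e$. Every clopen set can be moved into $W$ piece by piece, with overlaps allowed. So $a$ is represented by a function $F$ vanishing outside $W$, and $F\geq0$ if $a$ is effective. Rounding $F/r$ down and up, we get $b^-,b^+\in K$ such that $a-rb^-$ and $rb^+-a$ are effective and less than $\e$. If $a$ is effective, so are $b^\pm$.

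An effective $a<|U|$ is the size of a subset of $U$, since comparison allows us to place its summands in $U$ one after another. Thus (1) and (2) follow once we show that every $a>0$ is effective. Write $a=p-q$, $p=rp'+e$, and $q=rq'-e'$, where $p,q,p',q',e,e'$ are effective and $e,e'<\e$. For large $r$ and small $\e$ we have $q'<p'<1$. Then $q'$ and $p'$ are sizes of nested sets, and $a=r(p'-q')+e+e'$ is effective.

(3) Let $|A_0|=|B_0|>0$, and fix $x\in A_0$ and $y\in B_0\cap\G x$. Suppose that $A_j\ni x$ and $B_j\ni y$ have equal size. Choose a clopen neighborhood $A_{j+1}\subseteq A_j$ of $x$ of small diameter, and a clopen neighborhood $O\subseteq B_j$ of $y$ with $|O|<|A_{j+1}|$. Move $A_j\setminus A_{j+1}$ into $B_j\setminus O$, and let $B_{j+1}$ be the rest of $B_j$. Alternating the roles of the two sides and sending $x$ to $y$, we obtain a $\G$-map $A_0\to B_0$. \hfill$\square$

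\medskip
Statements (2) and (3) will be used without further reference.

\begin{lemma}\label{Finite}
Suppose that elements $a_1,\ldots,a_p\geq0$ of $K$ satisfy a finite system of homogeneous linear equations and non-strict inequalities with integer coefficients. Then there are $b_1,\ldots,b_r>0$ in $K$ and integers $a_{l,j}\geq0$ such that $a_l=\sum_ja_{l,j}b_j$ and, for each $j$, the integers $a_{1,j},\ldots,a_{p,j}$ satisfy the same system.
\end{lemma}

{\it Proof.} By \cite{EHS}, a countable directed unperforated ordered group with the interpolation property is a direct limit of the ordered groups $\Z^r$. A finite system of relations then holds at a finite stage, which is our assertion. Only interpolation needs checking.

Let $a_1,a_2\le b_1,b_2$. We may assume that all four inequalities are strict. For large $r$, Lemma \ref{Sizes}(1) gives elements with $a_i\le ra_i'<rb_j'\le b_j$ and $e:=b_1'+b_2'-a_1'-a_2'<1$. In a set of size $e$, choose subsets $P$ and $Q$ of sizes $b_1'-a_1'$ and $b_2'-a_1'$. Then $|P\cap Q|\geq a_2'-a_1'$, so $r(a_1'+|P\cap Q|)$ lies between the $a_i$ and the $b_j$. \hfill$\square$

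\medskip
A {\it section} of $g\in\G$ is a clopen set $A$ meeting every $g$-orbit. The first return time to $A$ is continuous and bounded, and the induced map $g_A$ belongs to $\G_A$. The level sets of the return time are the bases of {\it towers} which partition $X$.

We call $g$ and $g'$ {\it $\e$-close} if they agree outside a clopen set $E$ with $|E|<\e$. Such errors add under multiplication. If $A$ is a section of $g'$, then $A\cup E$ is a section of $g$.

We need the usual marker lemma in the following form.

\begin{lemma}\label{Marker}
Let $X_0$ be an open $g$-invariant set, and let $O$ be a relatively clopen subset of $X_0$ without points of period less than $L$. There is a relatively clopen set $S\subseteq O$ such that $S,gS,\ldots,g^{L-1}S$ are disjoint and $O\subseteq\bigcup_{|l|<L}g^lS$.
\end{lemma}

{\it Proof.} Partition $O$ into compact open sets $O_1,O_2,\ldots$ with $O_j\cap g^lO_j=\emptyset$ for $0<l<L$. Put $S_j=O_j\setminus\bigcup_{i<j}\bigcup_{|l|<L}g^lS_i$ and $S=\bigcup S_j$. \hfill$\square$

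\medskip
For a permutation $t$ of $N$ points, let $v(t)$ be $N$ minus the number of cycles of $t$. Fixed points always count as cycles.

\begin{theorem}[{\cite[Proposition 5.2]{EKS}}]\label{Cycle}
Let $t_1,\ldots,t_n$ be permutations of $N$ points. If $\sum v(t_i)-(N-1)$ is even and non-negative, then some product of conjugates of $t_1,\ldots,t_n$ is an $N$-cycle.
\end{theorem}

Consequently, if $\sum v(t_i)\geq N$, then some product of conjugates has at most two cycles. Indeed, the parity can be corrected by multiplying $t_1$ by a transposition.

\section{Commutator subgroups}

We first obtain a crude bound for the commutator length. The infinite product argument is that of \cite{Fathi} and \cite[Section 4]{BM}. The following lemma makes it available for arbitrary elements.

\begin{lemma}\label{Shrink}
Let $V\subseteq U$ be clopen sets with $2|U|\le3|V|$, and let $g\in\G_U$. Then $g=[h,s]g'$, where $h,s\in\G_U$, $s^2=1$, and $g'\in\G_V$.
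\end{lemma}

{\it Proof.} Put $P=U\setminus V$. Let $h$ agree with $g$ on $P$, map $gP\setminus P$ onto $P\setminus gP$, and be the identity elsewhere. Then $h^{-1}g\in\G_V$. Since $|P|\le|V\setminus gP|$, there is an involution $s$ which exchanges $P$ with a subset of $V\setminus gP$ and fixes all other points. Then $shs\in\G_V$, and $g=[h,s](shs)(h^{-1}g)$. \hfill$\square$

\begin{proposition}\label{Nine}
If $U$ is clopen, then every $g\in\G_U$ is a product of nine commutators $[h,s]$ with $h,s\in\G_U$ and $s^2=1$. In particular, $g$ is a product of $18$ involutions from $\G_U$.
\end{proposition}

{\it Proof.} Let $U\ne\emptyset$. By Lemma \ref{Sizes}, there are clopen sets $U=U_0\supset U_1\supset\cdots$ with $\frac23|U_j|<|U_{j+1}|<\frac34|U_j|$. Starting from $g_0=g$, write $g_j=[h_j,s_j]g_{j+1}$ as in Lemma \ref{Shrink}, with $g_j,h_j,s_j\in\G_{U_j}$. It remains to express $g_5$ by four commutators.

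Note that $\sum_{i\geq j}|U_i|<4|U_j|$ and $4|U_5|<|U|$. Take a strictly decreasing base $U=O_0\supset O_1\supset\cdots$ of clopen neighborhoods of a point, with $4|U_5|<|O_0\setminus O_1|$. Choose $5=j_0<j_1<\cdots$ with $4|U_{j_r}|<|O_r\setminus O_{r+1}|$. For $j_r\le j<j_{r+1}$, find $\theta_j\in\G_U$ such that the sets $C_j=\theta_jU_j$ are disjoint subsets of $O_r\setminus O_{r+1}$.

Put $f_j=\theta_jg_j\theta_j^{-1}$ and $f_j'=\theta_jg_{j+1}\theta_j^{-1}$. Some involution $\sigma_j\in\G_{C_j\cup C_{j+1}}$ conjugates $f_j'$ to $f_{j+1}$. Therefore
$$e_j:=f_jf_{j+1}^{-1}=\theta_j[h_j,s_j]\theta_j^{-1}\,[f_j',\sigma_j].$$
For $j\geq5$ of a fixed parity, the sets $C_j\cup C_{j+1}$ are disjoint and converge to a point. So each of $\prod_{j\text{ odd}}e_j$ and $\prod_{j\text{ even}}e_j$ is a product of two commutators of the required form. Their product is $f_5$, which is conjugate to $g_5$ in $\G_U$. \hfill$\square$

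\section{Products of conjugacy classes}

The first three lemmas of this section lead to a product of conjugates which has a very small section. The following two lemmas will serve to turn it into a prescribed aperiodic element.

\begin{lemma}\label{CostSections}
If $\sum_{i=1}^nc_\mu(g_i)>1$ for all $\mu\in\M$, then the $g_i$ have sections $A_i$ with $\sum|A_i|<n-1$.
\end{lemma}

{\it Proof.} Given $g\in\G$, enumerate the pairs $(V_j,l_j)$, $j\geq0$, where $V_j$ is clopen and $V_j\cap g^{l_j}V_j=\emptyset$. Put $A^0=X$ and $A^{j+1}=A^j\setminus(V_j\cap g^{-l_j}A^j)$. When $x$ is removed, $g^{l_j}x$ is kept, so every $A^j$ is a section. The intersection of the $A^j$ meets each orbit at most once. Hence $\lim_j\mu(A^j)\le1-c_\mu(g)$. Apply this to every $g_i$ and use the compactness of $\M$. \hfill$\square$

\medskip
We shall use the following way of {\it correcting} a map. Let $k\in\G_U$, and let $\{P_j\}$ be a clopen partition of $U$. Since $|P_j\setminus k^{-1}P_j|=|P_j\setminus kP_j|$, there is $k'\in\G_U$ which preserves every $P_j$ and agrees with $k$ on $\bigcup_j(P_j\cap k^{-1}P_j)$.

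\begin{lemma}\label{Split}
Let $k\in\G_U$, $\e>0$, and $|U|=a_1+\cdots+a_r$ with $a_j\geq0$ in $K$. Then $k$ is $\e$-close to some $k'\in\G_U$ for which $U$ splits into invariant clopen sets of sizes $a_1,\ldots,a_r$.
\end{lemma}

{\it Proof.} By induction, it suffices to take $r=2$. By Lemma \ref{Sizes}(1), $a_1=lq+e$ for an integer $l$ and elements $0\le q,e<\e/4$. Start with $P_0=\emptyset$. Suppose that $j<l$, $|P_j|=jq$, and $|kP_j\setminus P_j|\le q$. Choose $P_{j+1}\subseteq U$ of size $(j+1)q$ containing $P_j\cup kP_j$. Then $kP_{j+1}\setminus P_{j+1}$ lies in the set $k(P_{j+1}\setminus P_j)$ of size $q$, and we can continue. Finally, enlarge $P_l$ to a set $P\subseteq U$ of size $a_1$. Then $|kP\setminus P|\le q+e$, and we correct $k$ for the partition $\{P,U\setminus P\}$. \hfill$\square$

\begin{lemma}\label{Towers}
Let $A$ be a section of $g\in\G$, and let $\e>0$. Then $g$ is $\e$-close to some $g'\in\G$ having a section $A'$ such that $|A'|<|A|+\e$ and every tower over $A'$ is $g'$-invariant.
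\end{lemma}

{\it Proof.} Fix $L>3/\e$, and let $F$ be the closed set of points of period less than $L$. Note that $g|F$ has finite order. So a point of $A\cap F$ of period $m$ has a neighborhood $V\subseteq A\cap F$, clopen in $F$, such that $g^mV=V$ and $V,\ldots,g^{m-1}V$ are disjoint. Finitely many of the invariant sets $\bigcup_jg^jV$ cover $F$. Make them disjoint, group them according to $m$, and enlarge them slightly in $X$. We obtain clopen sets $V_m\subseteq A$, $1\le m<L$, such that the sets $g^jV_m$, $0\le j<m$, are all disjoint and
$$F\subseteq U:=\bigcup_m\bigcup_{j=0}^{m-1}g^j(V_m\cap g^{-m}V_m).$$
Lemma \ref{Marker} gives a clopen set $S$ with $L|S|\le1$ and $X\setminus U\subseteq W:=\bigcup_{|l|<L}g^lS$. Put
$$P_m=V_m\setminus\bigcup_{j=0}^{m-1}g^{-j}W,\qquad T=\bigcup_m\bigcup_{j=0}^{m-1}g^jP_m,\qquad R=gT\setminus T.$$
Then $T\cap W=\emptyset$. Since $P_m\subseteq U$, we have $g^mP_m\subseteq V_m$, and so $g^mP_m\subseteq P_m\cup R$.

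Every $x\notin T$ is joined to $S$ by an orbit segment of bounded length which avoids $T$. This is clear if $x\in W$. Otherwise, $x$ lies on a segment $z,\ldots,g^{m-1}z$ with $z\in V_m\setminus P_m$, and this segment avoids $T$ and meets $W$. If $x\in R$, then $g^{-1}x\in T$, so the forward orbit of $x$ reaches $S$ before $T$. The first entry map $R\to S$ is therefore injective, and $|R|\le|S|$.

Thus $A'=R\cup S\cup\bigcup P_m$ is a section of $g$, and $|A'|\le|A|+2|S|$. The return time equals $m$ on $P_m$. Hence $k=g_{A'}$ preserves the return time outside $R\cup S\cup k^{-1}R$, a set of size less than $\e$. Correct $k$ to a map $k'$ preserving the level sets of the return time. Then $g'=k'k^{-1}g$ has the same towers over $A'$ as $g$, and its induced map is $k'$. \hfill$\square$

\begin{proposition}\label{Approx}
Suppose that $g_1,\ldots,g_n\in\G$ have sections $A_i$ with $\sum|A_i|<n-1$. Then $C(g_1)\cdots C(g_n)$ contains elements with sections of arbitrarily small size.
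\end{proposition}

{\it Proof.} Apply Lemma \ref{Towers} to each $g_i$, obtaining $g_i'$. Let $A_{i,m}$ be the base of the invariant $g_i'$-tower of height $m$. Choose a non-empty clopen set $Q$ with $|Q|<\e$. If $\e$ is small and $l$ is a large integer, then
$$\sum_mm|A_{i,m}|=|X|,\qquad\sum_{i,m}|A_{i,m}|\le(n-1)|X|,\qquad|X|\le l|Q|.$$
Apply Lemma \ref{Finite} to this system, and write $|A_{i,m}|=\sum a_{i,m,j}b_j$, $|X|=\sum N_jb_j$, and $|Q|=\sum q_jb_j$. Keep only the indices with $N_j>0$. For them $q_j\geq1$, so $\sum b_j<\e$.

Apply Lemma \ref{Split} to the induced map on each $A_{i,m}$, asking for $a_{i,m,j}$ invariant sets of size $b_j$. We get $g_i''$, $2\e$-close to $g_i$, which permutes the atoms of a clopen partition of $X$. For each $j$, it permutes a family of $N_j$ atoms of size $b_j$ by a permutation $t_{i,j}$ having $a_{i,m,j}$ cycles of length $m$. Hence
$$\sum_iv(t_{i,j})=nN_j-\sum_{i,m}a_{i,m,j}\geq N_j.$$
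Any size-preserving bijection between the atoms of two partitions is realized by an element of $\G$. By Theorem \ref{Cycle}, we can therefore conjugate the $g_i''$ so that they permute the same partition and their product has at most two cycles on the $j$-th family. This product has a section of size less than $2\e$. The product of the corresponding conjugates of the $g_i$ has a section of size less than $(2n+2)\e$. \hfill$\square$

\medskip
The next lemma is a clopen version of Alpern's theorem \cite{Alpern}.

\begin{lemma}\label{AlpernLemma}
Let $B$ be a section of $u\in\G$ whose return time takes two consecutive values $N$ and $N+1$. Then every aperiodic $f\in\G$ is conjugate to $ua$ for some $a\in\G_B$.
\end{lemma}

{\it Proof.} Let $B_m$ be the base of the $u$-tower of height $m$, and let $H$ be the largest height. By Lemma \ref{Marker}, $f$ has a section $E$ such that all return times are at least $H(2N+1)$, and $H|E|\le|B_N|$, $H|E|\le|B_{N+1}|$. If $E_h$ is the base of the $f$-tower of height $h$, then $\sum h|E_h|=\sum m|B_m|$.

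Apply Lemma \ref{Finite} to these relations, and cut the towers of both maps into columns whose bases have sizes $b_j$. Fix $j$, and let $h_1,\ldots,h_p$ be the heights of the $f$-columns with index $j$. The $u$-columns with index $j$ have the same total height. At least $Hp$ of them have height $N$, and at least $Hp$ have height $N+1$. Set aside $Hp$ columns of each of these two heights.

The remaining $u$-columns have total height $\sum h_l'$, where $h_l'=h_l-H(2N+1)\geq0$. List them in any order. Divide the list into $p$ consecutive groups so that the first $l$ groups have total height $h_1'+\cdots+h_l'-d_l$, with $0\le d_l<H$ and $d_0=d_p=0$. Add to the $l$-th group $H+d_l-d_{l-1}$ reserved columns of height $N+1$ and $H-d_l+d_{l-1}$ of height $N$. This uses exactly the reserved columns, and the $l$-th group now has total height $h_l$.

Stack the columns of each group. Define $\theta\in\G$ by mapping each stack onto its $f$-column so that $\theta u=f\theta$ on all but the top levels of the $u$-columns. Then $\theta^{-1}f\theta=u$ outside $u^{-1}B$. So $\theta^{-1}f\theta=au$ with $a\in\G_B$, and $au$ is conjugate to $ua$. \hfill$\square$

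\medskip
Below, a disjoint union of sets equivalent to $B$ and indexed by a finite set $\Omega$ is identified with $B\times\Omega$ by means of $\G$-maps.

\begin{lemma}\label{Genus}
Let $t_1,\ldots,t_n$ be permutations of an $N$-point set $\Omega$. Suppose that $t_1\cdots t_n$ is an $N$-cycle and $\sum v(t_i)=N-1+2\gamma$ with $\gamma\geq9$. Choose one point in each cycle of $t_i$ and call it $i$-marked. Let $B\times\Omega\subseteq X$, and let $g_1,\ldots,g_n\in\G$ satisfy
\begin{equation}\label{unmarked}
g_i(x,\omega)=(x,t_i\omega)\quad\text{whenever $x\in B$ and $t_i\omega$ is not $i$-marked.}
\end{equation}
Then $g_1\cdots g_na\in C(g_1)\cdots C(g_n)$ for every $a\in\Delta:=\prod_\omega\G_{B\times\{\omega\}}$.
\end{lemma}

{\it Proof.} Let $\pi_i$ equal $id\times t_i$ on $B\times\Omega$ and the identity elsewhere. We first find $a_i\in\Delta$ such that the maps $\pi_i'=a_i\pi_ia_i^{-1}$ satisfy
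\begin{equation}\label{wreath}
\pi_1'\cdots\pi_n'=\pi_1\cdots\pi_na.
\end{equation}

Regard the free group $\Lambda$ on $x_1,\ldots,x_n$ as the fundamental group of a disc with $n$ punctures and boundary $x_1\cdots x_n$. Let $x_i$ act on $\Omega$ as $t_i$. The stabilizer $\Lambda_0$ of a point $\omega_0$ is the fundamental group of a connected $N$-sheeted cover. This cover has one boundary circle, represented by $(x_1\cdots x_n)^N$. Filling in its punctures gives a surface of Euler characteristic $N-\sum v(t_i)=1-2\gamma$. The boundary of this surface is the product of the $\gamma$ commutators of a standard free basis of its fundamental group. By Proposition \ref{Nine}, there is a homomorphism $\chi:\Lambda_0\to\G_B$ which kills the loops around the punctures and sends $(x_1\cdots x_n)^N$ to the restriction of $(\pi_1\cdots\pi_na)^N$ to $B\times\{\omega_0\}$.

Choose $\lambda_\omega\in\Lambda$ with $\lambda_\omega\omega_0=\omega$ and $\lambda_{\omega_0}=1$, and consider the induced action
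$$\lambda(x,\omega)=\big(\chi(\lambda_{\lambda\omega}^{-1}\lambda\lambda_\omega)x,\ \lambda\omega\big).$$
Two elements of $\Delta\cdot(id\times t)$ are $\Delta$-conjugate if they have the same return map to one fiber over each cycle of $t$. The return maps of $x_i$ are trivial, so $x_i$ acts as a $\Delta$-conjugate of $\pi_i$. Likewise, $x_1\cdots x_n$ acts as a $\Delta$-conjugate of $\pi_1\cdots\pi_na$. Conjugating the whole action gives (\ref{wreath}).

Put $\rho_i=\pi_1\cdots\pi_{i-1}$, $\rho_i'=\pi_1'\cdots\pi_{i-1}'$, and $e_i=\rho_i^{-1}\rho_i'a_i\in\Delta$. We may multiply $a_i$ on the right by any element of $\Delta$ which is constant along the cycles of $t_i$, since this does not change $\pi_i'$. In this way we make $e_i$ trivial on the $i$-marked fibers. By (\ref{unmarked}), $k_i=g_i\pi_i^{-1}$ is trivial on the other fibers, so $e_i$ and $k_i$ commute. Therefore
\begin{align*}
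\prod_ia_ig_ia_i^{-1}&=\Big(\prod_i(\rho_i'a_i)k_i(\rho_i'a_i)^{-1}\Big)\pi_1'\cdots\pi_n'\\
&=\Big(\prod_i\rho_ik_i\rho_i^{-1}\Big)\pi_1\cdots\pi_na=g_1\cdots g_na,
\end{align*}
as required. \hfill$\square$

\medskip
We can now prove the main result.

\begin{theorem}\label{Main}
Let $(\G,\M)$ be admissible, let $f\in\G$ be aperiodic, and let $g_1,\ldots,g_n\in\G$.

(1) If $\sum_ic_\mu(g_i)>1$ for every $\mu\in\M$, then $f\in C(g_1)\cdots C(g_n)$.

(2) If $f\in C(g_1)\cdots C(g_n)$, then $\sum_ic_\mu(g_i)\geq1$ for every $\mu\in\M$.
\end{theorem}

{\it Proof.} (2) We may assume that $f=g_1\cdots g_n$. Then the group generated by the $g_i$ has only infinite orbits. The orbit relation of $g_i$ is generated by its restriction to a Borel set of measure $c_\mu(g_i)$, obtained by deleting one point from each finite orbit. It remains to apply Levitt's inequality \cite{Levitt}: if partial isomorphisms generate a probability measure-preserving equivalence relation with infinite classes, then the measures of their domains add up to at least one.

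(1) We may assume that no $g_i$ is trivial, and necessarily $n\geq2$. Fix sections $A_i$ as in Lemma \ref{CostSections}. We shall conjugate the $g_i$ so that Lemmas \ref{AlpernLemma} and \ref{Genus} both apply.

\medskip
{\it Step 1: a finite pattern.} Let $m_i\in\{2,3,\ldots,\infty\}$ be the supremum of the lengths of the $g_i$-orbits. Put $p_i=m_i$ if $m_i<\infty$, and $p_i=3$ otherwise. Then $\sum(1-1/p_i)>1$. Indeed, if all $m_i$ are finite, this follows from $c_\mu(g_i)\le1-1/m_i$, and otherwise the sum is at least $\frac23+\frac12$.

Let $N_0$ be a large common multiple of the $p_i$, and let $\Omega$ have $N\in\{N_0+1,N_0+2\}$ points. Let $t_i$ be a permutation of $\Omega$ with $N_0/p_i$ cycles of length $p_i$, the other points being fixed. For one of the two values of $N$, we have $\sum v(t_i)=N-1+2\gamma$ with an integer $\gamma\geq9$. By Theorem \ref{Cycle}, we may assume that $w=t_1\cdots t_n$ is an $N$-cycle. Choose marked points as in Lemma \ref{Genus}, and let $y$ be a fixed point of $t_1$.

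Let $J$ be a common multiple of the $p_i$, large in terms of $n$ and $N$. Define a permutation of $\Z_J\times\Omega$ by $\hat t_i(j,\omega)=(j+\delta_i(\omega),t_i\omega)$, where
$$\delta_i(\omega)=\begin{cases}
J/m_i&\text{if }m_i<\infty\text{ and }t_i\omega=\omega,\\
1&\text{if }m_i=\infty\text{ and }t_i\omega\text{ is $i$-marked},\\
0&\text{otherwise.}
\end{cases}$$
If $m_i<\infty$, all cycles of $\hat t_i$ have length $m_i$. If $m_i=\infty$, then $\hat t_i$ has at most $N$ cycles.

\medskip
{\it Step 2: placing the pattern in $X$.} Take a non-empty clopen set $D$ whose size $b$ is sufficiently small in terms of all previous choices, and a clopen set $Y=D\times\Z_J\times\Omega\subset X$. We claim that, after replacing the $g_i$ by conjugates, there are $\tilde g_i\in\G$ with the following properties.

(a) $\tilde g_i=id\times\hat t_i$ on $Y$.

(b) $g_i=\tilde g_i$ outside a clopen set of size at most $(N+1)b$. Moreover, $g_i=\tilde g_i$ on $D\times\Z_J\times\{\omega\}$ if $t_i\omega$ is not $i$-marked.

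(c) The restriction of $\tilde g_1\cdots\tilde g_n$ to $X\setminus Y$ has a section $Z_0$ with $|Z_0|\le b$.

If $m_i<\infty$, the points of period $m_i$ form a non-empty open set. It contains $JN/m_i$ disjoint towers of height $m_i$ with bases of size $b$. So a conjugate of $g_i$ satisfies (a), and we take it as both $g_i$ and $\tilde g_i$.

If $m_i=\infty$, there is a set $D_i$ of size $b$ such that $D_i,g_iD_i,\ldots,g_i^{JN}D_i$ are disjoint. List $\Z_J\times\Omega$ along the cycles of $\hat t_i$, starting each cycle at a point whose second coordinate is $i$-marked. Conjugate $g_i$ so that $g_iD_i,\ldots,g_i^{JN}D_i$ become the copies of $D$ in this order, and $g_i$ preserves the $D$-coordinate from one copy to the next. Define $\tilde g_i$ by (a) on $Y$, and as the map induced by $g_i$ on $X\setminus Y$. It differs from $g_i$ only on $D_i$ and on the last copy in each cycle. This proves (b).

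In both cases, $\tilde g_i|(X\setminus Y)$ has a section of size at most $|A_i|+b$. Since $b$ is small, $\sum(|A_i|+b)<(n-1)|X\setminus Y|$. By Proposition \ref{Approx}, we obtain (c) after conjugating each pair $g_i,\tilde g_i$ by an element of $\G_{X\setminus Y}$. This preserves (a) and (b).

\medskip
{\it Step 3: directing all orbits through the pattern.} Put $u=g_1\cdots g_n$ and $\tilde u=\tilde g_1\cdots\tilde g_n$. Call a set {\it negligible} if its size is at most $b$ times a constant depending only on $n$ and $N$. There is a negligible clopen set $Z\supseteq Z_0$ such that $u=\tilde u$ and $g_1=\tilde g_1$ outside $Z$, and $Z\cap u^{-1}Z\neq\emptyset$. Enlarging $Z$ by a factor of at most $N$, we may assume that $Y\setminus Z=B\times\Omega$ for a clopen set $B\subseteq D\times\Z_J$. Write $B_\omega=B\times\{\omega\}$. A $u$-orbit avoiding $Z$ is a $\tilde u$-orbit in $B\times\Omega$, so it meets $B_y$.

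Put $Q=Z\cup g_1Z$ and $P=B_y\setminus\bigcup_{l=0}^N\tilde u^lQ$. Then
\begin{equation}\label{back}
u^{-l}q=\tilde u^{-l}q\in B_{w^{-l}y}\setminus Q\qquad(q\in P,\ 0\le l\le N).
\end{equation}
The set $P$ fills $D\times\Z_J\times\{y\}$ up to a negligible set, and $\tilde g_1$ acts there by a non-zero translation of $\Z_J$. Some union $H$ of at least $J/3$ of these $J$ copies of $D$ satisfies $H\cap\tilde g_1H=\emptyset$. As $J$ is large, $H\cap P\cap\tilde g_1^{-1}P$ has a proper clopen subset $Z'$ with $|Z'|=|Z|$. Then $Q'=Z'\sqcup g_1Z'$ is a proper subset of $P$. In particular, $Q\cap Q'=\emptyset$.

Let $\tau\in\G_{Z\cup Z'}$ be an involution exchanging $Z$ and $Z'$. Put
$$g_1^*=\tau g_1\tau,\qquad u^*=g_1^*g_2\cdots g_n=\sigma u,\qquad\text{where }\sigma=\tau\,(g_1\tau g_1^{-1}).$$
The map $\sigma$ is the identity outside $Q\cup Q'$, sends $Q$ into $Q'$, and equals $\tau$ on $Z'$. By (\ref{back}), for $q\in P$ the $u^*$-orbit of $u^{-N}q\in B_y$ begins with
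\begin{equation}\label{path}
u^{-N}q,\ u^{-N+1}q,\ \ldots,\ u^{-1}q,\ \sigma q,
\end{equation}
and the intermediate points lie outside $B_y$.

We check that $B_y$ is a section of $u^*$. A $u^*$-orbit meeting $u^{-1}Q$ also meets $Q'\subset B_y$. An orbit meeting $u^{-1}Q'$ meets $B_y$ by (\ref{path}). Any other orbit is a $u$-orbit avoiding $Z$, and so meets $B_y$ as well.

Taking $q\in P\setminus Q'$ in (\ref{path}) gives the return time $N$. Now take $q=\tau z$ with $z\in Z\cap u^{-1}Z$. Then $\sigma q=z\notin B_y$ and $u^*z=\sigma uz\in Q'$. This gives the return time $N+1$.

\medskip
{\it Step 4: conclusion.} By Lemma \ref{AlpernLemma}, $f$ is conjugate to $u^*a$ with $a\in\G_{B_y}$. By (a) and (b), the $g_i$ satisfy (\ref{unmarked}) on $B\times\Omega$. So does $g_1^*$, because $\tau$ is trivial on $B_\omega$ for $\omega\neq y$, and $y$ is a marked fixed point of $t_1$. Lemma \ref{Genus} now gives $u^*a\in C(g_1)\cdots C(g_n)$. \hfill$\square$

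\medskip
For the applications we need an aperiodic element which is conjugate to its inverse. Its construction does not require comparison.

\begin{lemma}\label{Dihedral}
Every full group $\G$ acting minimally on $X$ contains involutions $s,t$, each with exactly one fixed point, such that $st$ is aperiodic.
\end{lemma}

{\it Proof.} If $W\subseteq P$ are non-empty clopen sets, there is $\pi\in\G_P$ of finite order each of whose orbits in $P$ meets $W$ exactly once. To see this, partition $P\setminus W$ into clopen sets $P_l$ with $\gamma_lP_l\subseteq W$, $\gamma_l\in\G$. For $x\in W$, let $\pi$ permute cyclically, in the order of the indices, the point $x$ and those $\gamma_l^{-1}x$ which lie in $P_l$. Denote this map by $\pi(W,P)$.

Let $O\subseteq V$ be clopen neighborhoods of a point $x_0$, and let $W\subseteq O\setminus\{x_0\}$ be non-empty and clopen. Pair off the levels of each tower of $\pi(W,W\cup(V\setminus O))$ over $W$, omitting the base when the height is odd. We get a fixed point free involution of $V\setminus V'$, where $x_0\in V'\subseteq O$. Iterating, we obtain an involution $t\in\G$ whose only fixed point is $x_0$.

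We define $s$, without fixed points, on the complements of clopen sets $X=U_0\supset U_1\supset\cdots$ whose diameters tend to zero. We maintain the following conditions. The walk $x,tx,stx,\ldots$ from $x\in U_j$ returns to $U_j$ in bounded time, at a point $t_jx$. These walks cover $X$. The involution $t_j$ of $U_j$ has a unique fixed point $x_j$.

Given $U_j$, use minimality to choose a clopen set $O=O_0\sqcup O_1\sqcup O_2\subset U_j$ of small diameter such that $O\cap t_jO=\emptyset$, the sets $O_1,O_2$ are non-empty and equivalent, and $O_0$ is equivalent to a $t_j$-invariant clopen neighborhood $V\subseteq U_j\setminus O$ of $x_j$. Write $U_j\setminus V=P\sqcup t_jP$ with $P\supseteq O$ clopen, and let $\pi=\pi(O_1,P\setminus(O_0\cup O_2))$. Let $s$ exchange $V$ with $t_jO_0$, each $x\in P\setminus O$ with $t_j\pi^{-1}x$, and $t_j\pi^{-1}O_1$ with $t_jO_2$. Put $U_{j+1}=O$. The new walks cover $X$, and $t_{j+1}$ exchanges $O_1$ with $O_2$ and acts on $O_0$ as a copy of $t_j|V$. So the conditions persist.

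Finally, let $s$ fix the point $z$ of $\bigcap U_j$. Since $s$ preserves every $U_j$, it is continuous, and $s\in\G$. A finite orbit of $\langle s,t\rangle$ would meet $U_j$ exactly in $z$ for large $j$. Then $z=x_j\notin U_{j+1}$, which is impossible. Since $\langle st\rangle$ has index at most two in $\langle s,t\rangle$, the map $st$ is aperiodic. \hfill$\square$

\begin{corollary}\label{Consequences}
Let $(\G,\M)$ be admissible.

(1) If $f_1,f_2\in\G$ are aperiodic, then $C(f_1)C(f_2)\supseteq\G\setminus\{1\}$.

(2) $\G$ is the square of a conjugacy class.

(3) Every element of $\G$ is a commutator $[a,b]$, where $a$ can be taken in any prescribed aperiodic conjugacy class.

(4) If $g\neq1$, then $c:=\inf_{\mu\in\M}c_\mu(g)>0$. We have $C(g)^n=\G$ for $n\geq2\lfloor1/c\rfloor+2$, and $C(g)^n\neq\G$ for $n<1/c$. In particular, $\G$ is simple.
\end{corollary}

{\it Proof.} If $g\neq1$, there is a non-empty clopen set $V$ without fixed points of $g$. Then $c_\mu(g)\geq\mu(V)/2$, so $c>0$. Aperiodic elements have cost one. Thus Theorem \ref{Main} gives $f_1\in C(g)C(f_2^{-1})$, which is equivalent to $g\in C(f_1)C(f_2)$. This proves (1).

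It follows that $C(f)C(f^{-1})=\G$ for every aperiodic $f$. The element $st$ of Lemma \ref{Dihedral} is aperiodic and conjugate to its inverse. This gives (2) and (3).

By Theorem \ref{Main}, $C(g)^n$ contains all aperiodic elements if $n>1/c$, and none if $n<1/c$. Since every element is a product of two aperiodic ones, (4) follows. \hfill$\square$

\medskip
The hypothesis of comparison cannot be removed from Theorem \ref{Main}.

\begin{proposition}\label{Converse}
Let $\G$ be a full group acting minimally, and let $\M$ be a non-empty compact set of invariant probability measures. If statement (1) of Theorem \ref{Main} holds for all aperiodic $f$ and all $g_1,g_2$, then $(\G,\M)$ has comparison.
\end{proposition}

{\it Proof.} Let $|A|<|B|$. By Lemma \ref{Dihedral}, there are $g_1\in\G_B$ and $g_2\in\G_{X\setminus A}$ which are aperiodic on $B$ and on $X\setminus A$, respectively. Their costs add up to $\mu(B)+1-\mu(A)>1$. Since $\G$ contains an aperiodic element, some product $(a_1g_1a_1^{-1})(a_2g_2a_2^{-1})$ has no fixed points. Hence $a_1B\cup a_2(X\setminus A)=X$, that is, $a_1^{-1}a_2A\subseteq B$. \hfill$\square$

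\section{Products of involutions}\label{Section_Involutions}

By Theorem \ref{Main}, an aperiodic element is a product of three conjugates of any involution which moves a set of measure greater than $2/3$ for every $\mu\in\M$. Elements with periodic points need a separate argument. We identify $X$ with $\{0,1\}^{\mathbb N}$, with its usual ultrametric and lexicographic order. For a homeomorphism of finite order of a closed subset of $X$, the least points of the orbits form a closed transversal.

\begin{lemma}\label{FiniteOrder}
Every $h\in\G$ of finite order is a product of two involutions from $\G$.
\end{lemma}

{\it Proof.} Let $T$ be a closed transversal, and put $s(h^jx)=h^{-j}x$ for $x\in T$. The map $s$ is well defined and is continuous on each of the finitely many closed sets $h^jT$. So $s\in\G$, and both $s$ and $sh$ are involutions. \hfill$\square$

\begin{lemma}\label{Open}
If $A\subseteq X$ is open, then every $k\in\G_A$ is a product of $19$ involutions from $\G_A$.
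\end{lemma}

{\it Proof.} Put $F=X\setminus A$ and $\mathcal P_0=\{X\}$. For $j\geq1$, choose a finite cover $\mathcal P_j$ of $F$ by clopen sets meeting $F$, with the following properties. The sets $P\cup kP$, $P\in\mathcal P_j$, are disjoint and have diameter less than $1/j$, and each of them lies in $P'\cap kP'$ for some $P'\in\mathcal P_{j-1}$. Since $k$ fixes $F$ pointwise, small neighborhoods of the atoms of a fine clopen partition of $F$ will do.

The sets $P\triangle kP$, $P\in\bigcup\mathcal P_j$, are disjoint subsets of $A$ whose diameters tend to zero. So there is an involution $s\in\G_A$ which exchanges $P\setminus kP$ with $kP\setminus P$ for every $P$ and fixes all other points. Then $sk$ preserves every $P$. Hence it preserves the clopen sets
$$D_P=P\setminus\bigcup_{P'\in\mathcal P_{j+1}}P'\qquad(P\in\mathcal P_j,\ j\geq0).$$
These sets partition $A$, and their diameters tend to zero. Applying Proposition \ref{Nine} on all of them simultaneously, we write $sk$ as a product of $18$ involutions from $\G_A$. \hfill$\square$

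\begin{theorem}\label{Three}
If $(\G,\M)$ is admissible, then every $g\in\G$ is a product of three involutions from $\G$.
\end{theorem}

{\it Proof.} Let $p=18!$, $F=\{x:g^px=x\}$, and $X_0=X\setminus F$. Let $T$ be a closed transversal for $g|F$. If $F=\emptyset$, put $O=X$. Otherwise, let $O$ consist of those $x\in X_0$ which minimize the distance to $T$ on some orbit segment $z,gz,\ldots,g^{p-1}z$ containing $x$. The distance to $T$ is locally constant on $X_0$, so $O$ is clopen in $X_0$. Every orbit segment of length $p$ in $X_0$ meets $O$. A point of $\overline O\cap F$ minimizes the distance to $T$ over its whole orbit, and so lies in $T$.

By Lemma \ref{Marker}, there is a set $A\subseteq O$, clopen in $X_0$, such that $A,gA,\ldots,g^{18}A$ are disjoint and the orbits in $X_0$ visit $A$ with uniformly bounded gaps. Let $k$ be the first return map on $A$ and the identity elsewhere. We check that $k$ is continuous at $x\in\overline A\setminus A\subseteq T$. Suppose that $x_l\to x$, where the points $x_l\in A$ have the same return time $r$. Then $kx_l\to g^rx\in\overline A\cap F\subseteq T$, and hence $g^rx=x$. Thus $k\in\G_A$.

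By Lemma \ref{Open}, $k^{-1}=s_{18}\cdots s_0$ with involutions $s_i\in\G_A$. The maps $g^is_ig^{-i}$ have disjoint supports, so their product $d$ is an involution. Put $h=gd$. For $x\in A$ we have
$$h^{19}x=g^{19}s_{18}\cdots s_0x=g^{19}k^{-1}x.$$
From this point on, $h$ follows $g$ until the orbit returns to $A$, which happens at $k(k^{-1}x)=x$. These $h$-orbits have bounded length and cover $X_0$. On $F$ we have $h=g$. Therefore $h$ has finite order, and $g=hd$ is a product of three involutions by Lemma \ref{FiniteOrder}. \hfill$\square$

\begin{remark}
The number three is optimal for $[\f]$, for the same reason as in ergodic theory \cite{Miller}. If $\f$ were a product of two involutions from $[\f]$, then one of them, say $s$, would satisfy $s\f s=\f^{-1}$. The closed set $\{x:sx\in\{x,\f x\}\}$ would then meet each $\f$-orbit exactly once. This is incompatible with a finite invariant measure.

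In particular, $\f\notin C(t)C(t)$ for the involution $t$ of Lemma \ref{Dihedral}, although $2c_\mu(t)=1$ for all $\mu$. On the other hand, $\f\in C(\f)$ and $c_\mu(\f)=1$. Thus neither inequality in Theorem \ref{Main} can be improved.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alpern} S. Alpern, {\it Generic properties of measure preserving homeomorphisms}, Ergodic Theory, Lecture Notes in Math. 729, Springer, 1979, 16--27.

\bibitem{BM} S. Bezuglyi and K. Medynets, {\it Full groups, flip conjugacy, and orbit equivalence of Cantor minimal systems}, Colloq. Math. 110 (2008), 409--429; arXiv:math/0611173.

\bibitem{Culler} M. Culler, {\it Using surfaces to solve equations in free groups}, Topology 20 (1981), 133--145.

\bibitem{Dye} H. Dye, {\it On groups of measure preserving transformations. II}, Amer. J. Math. 85 (1963), 551--576.

\bibitem{EKS} A. Edmonds, R. Kulkarni, and R. Stong, {\it Realizability of branched coverings of surfaces}, Trans. Amer. Math. Soc. 282 (1984), 773--790.

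\bibitem{EHS} E. Effros, D. Handelman, and C.-L. Shen, {\it Dimension groups and their affine representations}, Amer. J. Math. 102 (1980), 385--407.

\bibitem{Eigen} S. Eigen, {\it On the simplicity of the full group of ergodic transformations}, Israel J. Math. 40 (1981), 345--349.

\bibitem{Fathi} A. Fathi, {\it Le groupe des transformations de $[0,1]$ qui pr\'eservent la mesure de Lebesgue est un groupe simple}, Israel J. Math. 29 (1978), 302--308.

\bibitem{GPS} T. Giordano, I. Putnam, and C. Skau, {\it Full groups of Cantor minimal systems}, Israel J. Math. 111 (1999), 285--320.

\bibitem{GL} E. Glasner and C. Liu, {\it Comparison and almost finiteness for actions of amenable groups}, arXiv:2609.23702.

\bibitem{GW} E. Glasner and B. Weiss, {\it Weak orbit equivalence of Cantor minimal systems}, Internat. J. Math. 6 (1995), 559--579.

\bibitem{IM} T. Ibarluc\'ia and J. Melleray, {\it Full groups of minimal homeomorphisms and Baire category methods}, Ergodic Theory Dynam. Systems 36 (2016), 550--573.

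\bibitem{Levitt} G. Levitt, {\it On the cost of generating an equivalence relation}, Ergodic Theory Dynam. Systems 15 (1995), 1173--1181.

\bibitem{Liao} H.-C. Liao, {\it Comparison and simplicity of commutator subgroups of full groups}, arXiv:2011.01176.

\bibitem{Miller} B. Miller, {\it Full groups, classification, and equivalence relations}, Ph.D. thesis, University of California, Berkeley, 2004.

\bibitem{Ryzhikov} V. Ryzhikov, {\it Representation of transformations preserving the Lebesgue measure in the form of a product of periodic transformations}, Mat. Zametki 38 (1985), 860--865.

\end{thebibliography}

\end{document}
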